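# A short proof of the CR characterization of Weyl metrizability in dimension three

Claude

*Autonomous unpublished manuscript*

**Abstract.** Makhmali proved that the conformal structures for which a three-dimensional projective structure is Weyl metrizable correspond to certain CR submanifolds of its twistor bundle, whose Chern–Moser quartic is zero or has a quadruple root. We give a short proof that can be checked by hand. The vanishing of one coefficient of the quartic makes each fibre of the submanifold part of a real conic. The vanishing of the next makes the resulting conformal structure compatible, by linear algebra. The proof also shows that a triple root suffices and that a double root does not.

## 1. Introduction

A conformal structure $[g]$ is *compatible* with a projective structure $[\nabla]$ if some connection in $[\nabla]$ preserves $[g]$. One then says that $[\nabla]$ is *Weyl metrizable* with respect to $[g]$. On surfaces, Mettler [Me] identified compatible conformal structures with holomorphic sections of a twistor bundle. The three-dimensional problem was raised by Dunajski and Eastwood [DE]. Makhmali [M, Theorem 4.7] proved the following.

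> For an oriented projective 3-manifold, compatible conformal structures are in one-to-one correspondence with the 5-dimensional Levi nondegenerate CR submanifolds of hypersurface type in the twistor bundle that are transverse to the Levi kernel, satisfy a non-integrability condition, and have a fundamental binary quartic that is zero or has a root of multiplicity four.

The submanifolds that occur are the twistor CR manifolds of LeBrun [L1] and their Lorentzian analogues.

The proof in [M] is the only one I know. It reduces the projective Cartan bundle in four stages and computes the Chern–Moser connection and the whole quartic. It then derives a system of differential and algebraic relations involving the projective Weyl curvature, until the reduced connection can be recognized as a Weyl connection. Several of these calculations are reported only by their outcome, and the exterior calculus was done in Maple.

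**What is new.** We replace that analysis by two elementary steps.

1. The conformal structure is found by a short calculation inside a single tangent space.
2. Its compatibility follows from a dimension count applied to the tensor $\nabla g$.

These steps need only two coefficients of the quartic beyond the one that always vanishes. They use no projective Weyl curvature, no Bianchi identities and no prolongation. Both directions of the theorem come from one formula, (7) below. The only substantial result quoted is the form of the Chern–Moser structure equations, which define the quartic. We also show that "multiplicity four" can be weakened to "multiplicity at least three", and no further.

**Credit.** Our adapted frame is part of Makhmali's reduction. The two coefficients in (8) also occur in [M], in other notation, and are derived here from scratch. Evaluating the Chern–Moser tensor on null directions goes back to Bryant [B]. The divisibility argument in Lemma 4 is of the kind used by Matveev and Scholz [MS]. That the curvature of a twistor CR manifold is governed by the Cotton tensor is known; see [M, Proposition 2.11] and [Ma].

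## 2. Setting and statement

Let $M$ be a connected oriented smooth 3-manifold with a torsion-free connection $\nabla$. The class $[\nabla]$ consists of the connections
$$\nabla^\Upsilon_XY=\nabla_XY+\Upsilon(X)Y+\Upsilon(Y)X,\qquad \Upsilon\in\Omega^1(M).$$
As in [M], metrics have the form $\operatorname{diag}(1,\varepsilon,\varepsilon)$ with $\varepsilon=\pm1$. Tensors are extended complex-linearly. Section 7 matches the definitions below with the notation of [M].

### The twistor bundle

The twistor bundle is the bundle of non-real complex tangent lines,
$$\pi:\mathcal T=\mathbb P(TM\otimes\mathbb C)\setminus\mathbb P(TM)\longrightarrow M .$$
A *frame* is a local pair $(e,v)$, where $v$ spans the tautological line, $e$ is a real section of $\pi^*TM$, and $(e,\operatorname{Re}v,\operatorname{Im}v)$ is a positive basis. Define 1-forms by
$$d\pi=\theta\,e+\bar\alpha\,v+\alpha\,\bar v,\qquad
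\nabla v=\beta\,e+\lambda\,v+\gamma\,\bar v,\qquad
\nabla e=\rho\,e-\bar\nu\,v-\nu\,\bar v. \tag{1}$$
The forms $\theta$ and $\rho$ are real. The CR structure of $\mathcal T$ is $\ker\theta$, with the complex structure for which $\alpha,\beta,\gamma$ are complex linear. Its Levi kernel is $\{\theta=\alpha=\beta=0\}$. This structure depends only on $[\nabla]$, because (1) gives the following transformation rules.

| | change | new $(\theta,\alpha,\beta,\gamma)$ |
|---|---|---|
| (T1) | $(e,v)\to(fe,uv)$, with $f>0$, $u\ne0$ | $(\theta/f,\ \alpha/\bar u,\ u\beta/f,\ u\gamma/\bar u)$ |
| (T2) | $e\to e+\bar cv+c\bar v$ | $(\theta,\ \alpha-c\theta,\ \beta,\ \gamma-c\beta)$ |
| (T3) | $\nabla\to\nabla^\Upsilon$ | $(\theta,\ \alpha,\ \beta+\Upsilon(v)\theta,\ \gamma+\Upsilon(v)\alpha)$ |

Apply the covariant exterior derivative to (1). Since $\nabla$ has no torsion, we get
$$\begin{aligned}
d\theta&=\theta\wedge\rho+\alpha\wedge\bar\beta+\bar\alpha\wedge\beta, &
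d\alpha&=\nu\wedge\theta+\bar\alpha\wedge\gamma-\bar\lambda\wedge\alpha,\\
d\beta&\doteq(\lambda-\rho)\wedge\beta+\gamma\wedge\bar\beta, &
d\gamma&\doteq\nu\wedge\beta+(\lambda-\bar\lambda)\wedge\gamma,\\
d\lambda&\doteq\bar\nu\wedge\beta+\gamma\wedge\bar\gamma, &
d\rho&\doteq-\nu\wedge\bar\beta-\bar\nu\wedge\beta,\\
d\nu&\doteq(\rho-\bar\lambda)\wedge\nu+\bar\nu\wedge\gamma .
\end{aligned}\tag{2}$$
The sign $\doteq$ means that a component of the curvature $R$ of $\nabla$ is omitted. Each such term is a combination of $\theta\wedge\alpha$, $\theta\wedge\bar\alpha$ and $\alpha\wedge\bar\alpha$.

### Transverse CR submanifolds

A *transverse CR submanifold* is a 5-dimensional submanifold $N\subset\mathcal T$, transverse to the Levi kernel, such that $TN\cap\ker\theta$ is complex. Equivalently, $\theta,\alpha,\bar\alpha,\beta,\bar\beta$ is a coframe on $N$, and $\gamma=a\theta+b\alpha+c\beta$ on $N$ for some functions $a,b,c$. By (T2) we can arrange
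$$\gamma=a\theta+b\alpha. \tag{3}$$
We call such frames along $N$ *adapted*. They are unique up to (T1).

Let $A,B$ be the $(1,0)$ vector fields on $N$ dual to $\alpha,\beta$. Thus $\pi_*A=\bar v$ and $\pi_*B=0$. Put
$$\kappa=\nu(B),\qquad \mu=\nu(A).$$
The map $\pi|_N$ is a submersion. On its fibres $\theta=\alpha=\gamma=0$, so the equation for $d\gamma$ gives $\nu\wedge\beta=0$. Hence
$$\nu=\kappa\beta\quad\text{on each fibre}. \tag{4}$$
The equation for $d\alpha$ now gives
$$d\alpha\wedge\alpha\wedge\bar\alpha=\kappa\,\beta\wedge\theta\wedge\alpha\wedge\bar\alpha .$$
So (T1) multiplies $\kappa$ by $f^2/|u|^2$, and (T3) leaves it unchanged. The *non-integrability condition* of [M] is:

$(*)$ The adapted frames can be chosen so that $\kappa=1$ or $\kappa=-1$.

Equivalently, $\kappa$ is real and nowhere zero.

By (2), the Levi form of $N$ in the basis $A,B$ is $h(z,w)=-i\det(z,\bar w)$. It is automatically nondegenerate, and its null lines are spanned by the vectors
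$$Z=sA+tB,\qquad s,t\in\mathbb R .$$
The *fundamental binary quartic* is $Q(s,t)=S(Z,\bar Z,Z,\bar Z)$, where $S$ is the Chern–Moser tensor of $N$.

### The theorem

For a metric $g$ on an open subset of $M$, put $N_g=\{[v]\in\mathcal T: g(v,v)=0\}$.

**Theorem 1.** *If $[g]$ is compatible with $[\nabla]$, then $N_g$ is a transverse CR submanifold. For a connected transverse CR submanifold $N$ with connected fibres, the following are equivalent.*

* **(a)** *$N$ is an open subset of $N_g$ for a compatible conformal structure $[g]$ on $\pi(N)$.*
* **(b)** *$N$ satisfies $(*)$, and at each point $Q$ is zero or has a root of multiplicity four.*
* **(c)** *At each point $\kappa\neq0$ and $s^3$ divides $Q$.*

*The structure $[g]$ in (a) is unique. It is Riemannian if $\kappa>0$ and Lorentzian if $\kappa<0$.*

Call a transverse CR submanifold *admissible* if it satisfies (b). Open subsets of admissible submanifolds are admissible. The one-to-one correspondence must therefore be read either for germs or for maximal submanifolds; in [M] one works locally and completes the fibres. We prove both versions.

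**Corollary 2 (Makhmali's correspondence).**

1. *Let $p\in\mathcal T$. The map $[g]\mapsto N_g$ is a bijection from germs at $\pi(p)$ of compatible conformal structures for which $p$ is null, onto germs at $p$ of admissible submanifolds.*
2. *Compatible conformal structures on $M$, time-oriented if Lorentzian, correspond bijectively to the maximal members of the family of admissible submanifolds that have a nonempty connected fibre over every point of $M$.*

## 3. The quartic

We use the following form of the Chern–Moser structure equations [CM, §4]. Let $\theta$ and $\omega=(\omega^1,\omega^2)^T$ form a CR coframe with
$$d\theta=\theta\wedge\rho+ih_{j\bar l}\,\omega^j\wedge\bar\omega^l,$$
where $\rho$ is real and $h$ is constant, Hermitian and nondegenerate. Write $\equiv$ for congruence modulo $\theta$. Then the Chern–Moser connection provides a matrix $\varphi$ of 1-forms such that
$$d\omega\equiv-\varphi\wedge\omega,\qquad \varphi-\tfrac12\rho I\ \text{ is skew-Hermitian for }h, \tag{5}$$
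and
$$(d\varphi+\varphi\wedge\varphi)^j_l\equiv S_l{}^j{}_{m\bar n}\,\omega^m\wedge\bar\omega^n+h_{l\bar n}\,\bar\omega^n\wedge\xi^j+\xi_l\wedge\omega^j+\delta^j_l\,\Xi$$
for certain 1-forms $\xi^j,\xi_l$ and a 2-form $\Xi$.

Let $Z$ be a null $(1,0)$ vector and $z=\omega(Z)$. Evaluate the last equation on $(Z,\bar Z)$, apply it to $z$, and pair with $z$. Each of the last three terms acquires the factor $h(z,z)=0$. Hence
$$S(Z,\bar Z,Z,\bar Z)=h\big((d\varphi+\varphi\wedge\varphi)(Z,\bar Z)\,z,\ z\big). \tag{6}$$

*Any solution of (5) may be used in (6).* Indeed, let $\psi$ be the difference of two solutions. On $\ker\theta\cong\mathbb C^2$, the real trilinear form $\operatorname{Re}h(\psi(X)Y,W)$ is symmetric in $X,Y$ and skew in $Y,W$, so it is zero. Thus $\psi$ is a multiple of $\theta$. It does not affect (6), because $\theta$ and $d\theta$ vanish on the span of $Z,\bar Z$.

Now let $N$ be a transverse CR submanifold with an adapted frame. The curvature term in $d\beta$ is congruent to $k\,\alpha\wedge\bar\alpha$, where $k$ is the $e$-component of $R(\bar v,v)v$. Put
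$$\sigma=b\bar\alpha-\bar\lambda,\qquad q=\rho+\sigma+\bar\sigma,\qquad r=-(b\bar\beta+\bar b\beta+k\bar\alpha+\bar k\alpha).$$
The forms $q$ and $r$ are real. We write $O(s^j)$ for a polynomial in $s,t$ divisible by $s^j$.

**Lemma 3.** *For $Z=sA+tB$,*
$$iQ=\big(s^2(dr+q\wedge r)-st\,dq\big)(Z,\bar Z), \tag{7}$$
$$Q=4(\operatorname{Im}\kappa)\,st^3+8(\operatorname{Im}\mu)\,s^2t^2+O(s^3). \tag{8}$$

*Proof.* By (2) and (3),
$$d\alpha\equiv\sigma\wedge\alpha,\qquad d\beta\equiv r\wedge\alpha+(\sigma-q)\wedge\beta .$$
So for $\omega=(\alpha,\beta)^T$, the matrix
$$\varphi=-\sigma I+\begin{pmatrix}0&0\\-r&q\end{pmatrix}$$
satisfies the first condition in (5). It satisfies the second because $\varphi-\frac12\rho I$ is an imaginary scalar plus a real trace-free matrix. We have
$$d\varphi+\varphi\wedge\varphi=-d\sigma\, I+\begin{pmatrix}0&0\\-(dr+q\wedge r)&dq\end{pmatrix},$$
and (6) with $z=(s,t)^T$ gives (7).

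For (8), put $\chi=db-b\lambda$. Evaluate $d\gamma$ on $(B,A)$, first from (3) and then from (2):
$$db(B)-b\bar\lambda(B)=-\mu+b(\lambda-\bar\lambda)(B).$$
Thus $\chi(B)=-\mu$.

On a fibre we have $r=-(b\bar\beta+\bar b\beta)$, $q=\rho-\lambda-\bar\lambda$ and $d\beta=(\lambda-\rho)\wedge\beta$. So $dr+q\wedge r=-(\chi\wedge\bar\beta+\bar\chi\wedge\beta)$ on a fibre. Since $B$ is tangent to the fibres,
$$(dr+q\wedge r)(Z,\bar Z)=2i\,t^2\operatorname{Im}\mu+O(s).$$

Modulo $\theta$ and $\alpha\wedge\bar\alpha$, the equations (2) give
$$dq=-2(\nu\wedge\bar\beta+\bar\nu\wedge\beta)+\chi\wedge\bar\alpha+\bar\chi\wedge\alpha .$$
Therefore
$$\begin{aligned}
dq(Z,\bar Z)&=-4it\operatorname{Im}\nu(Z)+2is\operatorname{Im}\chi(Z)+O(s^2)\\
&=-4i\,t^2\operatorname{Im}\kappa-6i\,st\operatorname{Im}\mu+O(s^2).
\end{aligned}$$
Substituting both expressions in (7) gives (8). ∎

## 4. Null conics

Let $g$ be any metric, compatible or not, and put $H(X;Y,W)=(\nabla_Xg)(Y,W)$.

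If $[v]\in N_g$, then $\operatorname{Re}v$ and $\operatorname{Im}v$ are orthogonal and have equal squares. These squares are nonzero, since there are no totally null planes in dimension three. So along $N_g$ there are *orthonormal* frames, meaning that
$$g(e,e)=1,\qquad g(v,\bar v)=\varepsilon,\qquad g(v,v)=g(v,e)=0 .$$
The map $[v]\mapsto e$ identifies $N_g$ with the bundle $\{g(e,e)=1\}$. Its fibres are spheres if $\varepsilon=1$ and two-sheeted hyperboloids if $\varepsilon=-1$.

Differentiating $g(v,v)=0$ and $g(v,e)=0$ gives, on $N_g$,
$$-2\varepsilon\gamma=H(d\pi;v,v),\qquad \varepsilon\nu-\beta=H(d\pi;v,e). \tag{9}$$
The first equation expresses $\gamma$ through $\theta,\alpha,\bar\alpha$. So $N_g$ is always transverse to the Levi kernel, and an open subset of $N_g$ is a transverse CR submanifold exactly when
$$H(v;v,v)=0 \tag{10}$$
on it. In that case orthonormal frames are adapted, and the second equation gives
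$$\kappa=\varepsilon,\qquad \mu=\varepsilon H(\bar v;v,e). \tag{11}$$

**Lemma 4.** *Let $V=T_xM$ and $H\in V^*\otimes S^2V^*$. Suppose that*
$$H(v;v,v)=0\quad\text{and}\quad H(\bar v;v,e)=H(v;\bar v,e)$$
*for all $[v]$ in a nonempty open subset of the fibre of $N_g$ over $x$. Then*
$$H(X;Y,W)=\phi(X)g(Y,W)+\Upsilon(Y)g(X,W)+\Upsilon(W)g(X,Y) \tag{12}$$
*for covectors $\phi,\Upsilon$ that are fixed linear combinations of the two traces of $H$.*

*Proof.* The tensors (12) satisfy both hypotheses. Their two traces are $3\phi+2\Upsilon$ and $\phi+4\Upsilon$, which determine $\phi$ and $\Upsilon$. So these tensors form a 6-dimensional space. It suffices to show that the hypotheses define a space of dimension at most 6.

Using the cross product of $g$, define a bilinear form $\ell$ by
$$\ell(X\times Y,W)=H(X;Y,W)-H(Y;X,W).$$
If $\ell=0$, then $H$ is totally symmetric. So $H$ is determined by $\ell$ together with the cubic $H(X;X,X)$.

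The cubic vanishes at infinitely many points of the irreducible conic $g=0$. It is therefore $g$ times a linear form, which leaves three dimensions.

Since $\bar v\times v$ is a nonzero multiple of $e$, the second hypothesis says that $\ell(e,e)=0$ for an open set of directions $e$. So $\ell$ is skew, which also leaves three dimensions. ∎

## 5. Proof of the theorem

**(b) ⇒ (c).** By (8), $s$ divides $Q$. So a root of multiplicity four can only be the root $s=0$. Condition $(*)$ gives $\kappa\ne0$.

**(c) ⇒ (a).** By (8), both $\kappa$ and $\mu$ are real in every adapted frame.

*Step 1: the conformal structure.* Use (T1) to make $\kappa=\varepsilon=\pm1$, and put
$$G=e\otimes e+\varepsilon(v\otimes\bar v+\bar v\otimes v).$$
The remaining freedom in (T1) is $f=|u|$, which multiplies $G$ by $f^2$. So the ray $\mathbb R_+G$ is well defined on $N$.

Restrict to the fibre over $x$. There $e$ and $v$ take values in the fixed space $T_xM\otimes\mathbb C$, and $\nabla=d$. By (4) and (2),
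$$\nu=\varepsilon\beta,\qquad d\beta=(\lambda-\rho)\wedge\beta,\qquad d\nu=(\rho-\bar\lambda)\wedge\nu .$$
Thus $(\lambda+\bar\lambda-2\rho)\wedge\beta=0$. A real 1-form that is a multiple of $\beta$ vanishes, so $\lambda+\bar\lambda=2\rho$. Differentiate $G$ using (1). The mixed terms cancel because $\nu=\varepsilon\beta$, leaving
$$dG=2\rho\,e\otimes e+\varepsilon(\lambda+\bar\lambda)(v\otimes\bar v+\bar v\otimes v)=2\rho\,G .$$

So $\mathbb R_+G$ is constant on the connected fibres of the submersion $\pi|_N$. It descends to a smooth conformal structure $[g]=[G^{-1}]$ on $\pi(N)$, of type $\operatorname{diag}(1,\varepsilon,\varepsilon)$, for which $v$ is null. Hence $N\subset N_g$. The inclusion is open because both manifolds have dimension five.

*Step 2: compatibility.* Choose $g\in[g]$ and let $H=\nabla g$. By (10), (11) and the reality of $\mu$, Lemma 4 applies at every point of $\pi(N)$. So (12) holds with smooth 1-forms $\phi,\Upsilon$. This gives
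$$\nabla^\Upsilon g=(\phi-2\Upsilon)\otimes g ,$$
so $[g]$ is compatible.

*Uniqueness.* Two nondegenerate conics with infinitely many common points coincide. So $N$ determines $g$ up to a nonzero factor, and our sign convention makes that factor positive.

**The first assertion, and (a) ⇒ (b).** Let $[g]$ be compatible, and choose $\nabla$ in its class with $\nabla g=\phi\otimes g$. Then (10) holds, so $N_g$ is a transverse CR submanifold. By (11) it satisfies $(*)$.

It remains to compute $Q$. The connection $\nabla$ differs from the Levi-Civita connection of $g$ by
$$w(X)Y+w(Y)X-g(X,Y)w^\sharp,\qquad w=-\phi/2 .$$
This changes $\beta=g(\nabla v,e)$ by $w(v)\theta-\varepsilon w(e)\alpha$. So the two connections induce the same CR structure on $N_g$, and their quartics differ by a real linear substitution in $(s,t)$. We may therefore take $\nabla$ to be the Levi-Civita connection.

In an orthonormal frame we then have $\gamma=0$, $\nu=\varepsilon\beta$ and $\rho=\lambda+\bar\lambda=0$. Hence $b=0$ and $q=0$. Taking the trace of $X\mapsto R(X,v)e$ in the basis $e,v,\bar v$ gives
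$$\operatorname{Ric}(v,e)=\varepsilon\, g(R(\bar v,v)e,v)=-\varepsilon k .$$
So $r\equiv\varepsilon\operatorname{Ric}(d\pi,e)$. Multiples of $\theta$ do not contribute to $dr(Z,\bar Z)$. Since $\pi_*Z=s\bar v$ and $\nabla_Ze=-\varepsilon t\bar v$, we obtain
$$dr(Z,\bar Z)=\varepsilon s^2\big((\nabla_{\bar v}\operatorname{Ric})(v,e)-(\nabla_v\operatorname{Ric})(\bar v,e)\big)-st\big(\operatorname{Ric}(v,\bar v)-\operatorname{Ric}(\bar v,v)\big).$$
The last term vanishes because $\operatorname{Ric}$ is symmetric. By (7), $Q$ is a multiple of $s^4$. This proves (b) and completes the proof of Theorem 1. ∎

**Proof of Corollary 2.** Since $\pi|_N$ is a submersion, every point of an admissible $N$ has a connected neighbourhood with connected fibres. Part 1 therefore follows from Theorem 1.

For part 2, let $N_g^+=N_g$ in the Riemannian case. In the time-oriented Lorentzian case, let $N_g^+$ be the part of $N_g$ where $e$ is future-pointing. For compatible $[g]$, the manifold $N_g^+$ is admissible and has nonempty connected fibres.

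Conversely, an admissible $N$ with nonempty connected fibres is connected. By Theorem 1 it is open in $N_g$ for a unique compatible $[g]$. In the Lorentzian case each fibre of $N$ lies in one sheet of the hyperboloid. This choice of sheet is continuous because $N$ is open in $N_g$, so it is a time orientation. Thus $N$ lies in exactly one $N_g^+$, and the $N_g^+$ are precisely the maximal members of the family. ∎

## 6. Multiplicity three is the exact threshold

If $(*)$ holds, then $s^2$ divides $Q$ by (8). A root of multiplicity at least three must then be $s=0$, which gives (c). So *"multiplicity four" in (b) may be replaced by "multiplicity at least three"*. Alternatively, one may keep multiplicity four and weaken $(*)$ to $\kappa\ne0$, since the proof of (b) ⇒ (c) used nothing more.

A double root does not suffice. Let $g$ be the Euclidean metric on $\mathbb R^3$, with flat connection $D$. Let $L\neq0$ be a constant symmetric trace-free matrix, and put
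$$\nabla_XY=D_XY+X\times LY+Y\times LX .$$
Then $H(X;Y,W)=\det(X,Y,LW)+\det(X,W,LY)$. So (10) holds, and $N_g$ is a transverse CR submanifold with $\kappa=1$. Using $\det(e,v,\bar v)=-i$ and $2g(Lv,\bar v)=-g(Le,e)$, equation (11) gives $\mu=\frac{3i}{2}\,g(Le,e)$. Hence
$$Q=12\,g(Le,e)\,s^2t^2+O(s^3).$$
The root $s=0$ has multiplicity exactly two on a dense open set. By Theorem 1, no open part of this submanifold comes from a compatible conformal structure. Deformations of twistor CR structures by a trace-free symmetric tensor go back to LeBrun [L2].

## 7. Dictionary with [M]

This section only identifies the two formulations. It is not used in the proofs.

**The twistor bundle.** In [M] a point of the twistor bundle is a co-oriented tangent plane with a positively oriented complex structure. This is the same as a line $[v]\in\mathcal T$, with $v=(e_1+ie_2)/\sqrt2$ and $e_1,e_2$ spanning the plane. Let $\tau^i$ and $\eta^i_j$ be the solder and connection forms of the frame $(e_0=e,e_1,e_2)$. Then
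$$\theta=\tau^0,\quad \sqrt2\,\alpha=\tau^1+i\tau^2,\quad \sqrt2\,\beta=\eta^0_1+i\eta^0_2,\quad 2\gamma=\eta^1_1-\eta^2_2+i(\eta^1_2+\eta^2_1).$$
These are the forms $\tau^0,\zeta^1,\zeta^2,\zeta^3$ of [M, Proposition 3.2]. The real part of $\zeta^3$ is printed there with the opposite sign. The sign above is the one that agrees with the structure equations in the proof of that proposition.

**The quartic.** The quartic of [M, Theorem 2.5] is the Chern–Moser tensor written as a binary form on the null lines. Up to a nonzero factor it is $Q$.

**The non-integrability condition.** A point of the projective Cartan bundle is a frame together with a covector $\Upsilon$, which acts on the forms by (T3). The canonical CR connection of [M, Proposition 4.4] is defined by two normalizations. The first makes $\zeta^3$ a multiple of $\tau^0$, which says that the frame is adapted and $\Upsilon(v)=-b$. The second fixes $\Upsilon(e)$ and does not affect $\tau^0,\zeta^1,\zeta^2$. So the canonical coframes are
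$$(\tau^0,\zeta^1,\zeta^2)=\big(\theta,\ \sqrt2\,\alpha,\ \sqrt2\,(\beta-b\theta)\big)$$
for adapted frames. The condition in [M] reads
$$d\zeta^1\wedge\zeta^1\wedge\bar\zeta^1=\pm\,\tau^0\wedge\zeta^1\wedge\bar\zeta^1\wedge\zeta^2 .$$
The term $b\theta$ drops out, and the equation becomes $\kappa=\mp1$. Both signs are allowed, so this is $(*)$.
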